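\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Chambers}{Chambers}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\breve{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}

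\begin{document}
\title[Mutation and descent]{The Tropical Superpotential for $\PP^2$\\ by Mutation and Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prince's description of the Gross--Siebert structure
associated to the projective plane and a smooth cubic: the chambers are rescaled
Fano triangles, the rays are dense outside them, and the superpotentials are
maximally mutable Laurent polynomials. We redraw the structure as a diagram in
the plane generated by three lines. The chambers are then found by mutating this
diagram, and density follows by minimising a sum of three absolute values.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry assigns a Landau--Ginzburg model to a Fano manifold with an
anticanonical divisor. For $\PP^2$ with its toric boundary this model is the
function
\[
W_0=z_1+z_2+\frac{1}{z_1z_2}
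\]
on a torus. For $\PP^2$ with a smooth cubic, Carl--Pumperla--Siebert~\cite{CPS}
construct the model from an affine surface $\B$ with three singular points. The
Gross--Siebert algorithm~\cite{GS,Gross} produces a \emph{structure} $\sS$ on
$\B$, an infinite collection of rays. The part of $\sS$ of order at most $k$ lies
in the edges of a non-unique polyhedral decomposition $\sP_k$, whose maximal cells
form the set $\Chambers(\sS,k)$. Counting the broken lines which end in a chamber
$\fu$ gives the \emph{tropical superpotential} $W^k_\fu$. We reprove the two main
theorems of Prince~\cite{Prince}.

\begin{thm}\label{thm:chambers}
One can choose the decompositions $\sP_k$, and subsets
$V_0\subset V_1\subset\cdots$ of $\B$ with union $V$, so that the following hold.
\begin{enumerate}
\item $V_k$ is a union of elements of $\Chambers(\sS,k)$, and all $\sP_j$ with
$j\geq k$ have the same restriction to $V_k$.
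\item In an affine chart, each chamber $\fu\subset V_k$ is a translate of a
positive multiple of a Fano triangle $P_\fu$, and $\PP^2$ degenerates to the toric
surface defined by the spanning fan of $P_\fu$.
\item The rays of $\sS$ are dense in $\B\setminus V$. More precisely, the rational
points of $\B\setminus V$ are dense in it, and every one of them lies on a ray.
\end{enumerate}
\end{thm}

Here a lattice polygon is \emph{Fano} if its vertices are primitive and the origin
is an interior point. Its \emph{spanning fan} consists of the cones over its faces.

\begin{thm}\label{thm:potential}
In each of these chambers the superpotential is manifestly algebraic: the
$W^k_\fu$ are the truncations of one Laurent polynomial. With the deformation
parameter set to $1$, this is the unique maximally mutable Laurent polynomial with
Newton polygon $P_\fu$ and vertex coefficients $1$.
\end{thm}

The surfaces in Theorem~\ref{thm:chambers} are the planes
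$\PP(a_1^2,a_2^2,a_3^2)$, where the positive integers $a_i$ solve the \emph{Markov
equation} $a_1^2+a_2^2+a_3^2=3a_1a_2a_3$. Each such plane is a degeneration of
$\PP^2$, by Hacking--Prokhorov~\cite{HP}.

Prince glues the triangles together one at a time. He uses slope estimates to show
that they do not overlap and that no later ray returns to them, and estimates of
edge lengths to obtain density. His proof of (3) assumes a conjecture on the
scattering of two lines. That statement is known (Theorem~\ref{thm:rank2}), and we
too use it only for (3). A second approach rests on Bousseau's interpretation of
$\sS$ by stability conditions on the derived category of $\PP^2$~\cite{Bou1,Bou2}.
In that setting Gross--Rezaee~\cite{GR} describe the triangles, and further
regions of the diagram, in terms of exceptional bundles.

The proof given here uses neither these estimates nor sheaves. In a plane diagram
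generated by three cyclically oriented lines, it is immediate that no ray enters
the triangle they bound. A single statement, Proposition~\ref{prop:main}, both
turns $\sS$ into such a diagram and allows us to exchange its central triangle for
an adjacent one. This produces all the chambers. Given a rational point, we then
choose the diagram in which its three coordinates are smallest. There the point
lies in the central triangle, on one of the lines, or on a ray created by just two
of the lines (Proposition~\ref{prop:descent}).

Several ingredients come from elsewhere. Sliding a singularity along its invariant
line is the `moving worms' construction of Kontsevich--Soibelman~\cite{KS}.
Corollary~\ref{cor:mutation} is a planar form of the mutation invariance theorem of
Gross--Hacking--Keel--Kontsevich~\cite[Theorem~1.24]{GHKK}, who use it in the same
way to construct cluster chambers. The diagram with three lines appears as the
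orbifold diagram of Bousseau--Descombes--Le~Floch--Pioline~\cite{BDLP}, who relate
it to Bousseau's diagram through stability conditions. The descent is modelled on
the reduction of roots to the fundamental chamber~\cite{Kac}; see~\cite{GP,GL} for
the case of two lines. Lemma~\ref{lem:laurent} is an instance of the invariance of
upper bounds~\cite{BFZ,CG}, proved in the manner of~\cite{GHK}. We prove each of
these in the form we need.

\section{Fano triangles and mutation}\label{sec:seeds}

Let $N=\Z^2$, and write $\wedge$ for the determinant.

\begin{definition}
A \emph{seed} $\sigma$ consists of affine functions $\ell_i(x)=m_i\wedge x+b_i$ on
$\R^2$ and pairwise coprime positive integers $a_i$, indexed by $i\in\Z/3$, such
that $m_i\in N$ is primitive, $b_i\in\Z$, and
\begin{equation}\label{eq:seed}
m_i\wedge m_{i+1}=3a_{i+2},\qquad \sum a_i\ell_i=3,\qquad \sum a_i^2=3a_1a_2a_3.
\end{equation}
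We write $w_i=m_i\wedge{}\cdot{}$ for the linear part of $\ell_i$, and $L_i$ for
the line $\ell_i=0$ oriented by $m_i$. We set
$\Delta_\sigma=\{\ell_1,\ell_2,\ell_3\geq0\}$.
\end{definition}

The triangle $\Delta_\sigma$ lies to the left of each $L_i$, and $L_i$ meets first
$L_{i-1}$ and then $L_{i+1}$. The \emph{initial seed} $\sigma_0$ has $a_i=b_i=1$,
$m_1=(-1,1)$, $m_2=(-1,-2)$ and $m_3=(2,1)$. Its triangle is
$P=\conv\{(1,0),(0,1),(-1,-1)\}$.

The \emph{mutation} $\sigma'$ of $\sigma$ at the index $1$ is given by
\[
\ell_1'=-\ell_1,\qquad \ell_2'=\ell_2+3a_3\ell_1,\qquad \ell_3'=\ell_3,\qquad
a_1'=3a_2a_3-a_1=\frac{a_2^2+a_3^2}{a_1},
\]
with $a_2,a_3$ unchanged and the cyclic order reversed. Substitution in
\eqref{eq:seed} shows that this is a seed. Mutation at the other indices is defined
by cyclic symmetry. From now on every seed is obtained from $\sigma_0$ by
mutations. Define a shear $S_i$ and a piecewise shear $T_i$ by
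\[
S_i(p)=p+w_i(p)\,m_i,\qquad T_i(x)=x+\min(\ell_i(x),0)\,m_i.
\]
Then $m_2'=S_1m_2$, and
\begin{equation}\label{eq:tropical}
(\ell_1',\ell_2',\ell_3')\circ T_1=
\bigl(-\ell_1,\ \ \ell_2+3a_3\max(\ell_1,0),\ \ \ell_3+3a_2\min(\ell_1,0)\bigr).
\end{equation}

\begin{lem}\label{lem:fano}
The triangle $P_\sigma=\{w_i\geq-a_i\text{ for all }i\}$ is Fano, has edge vectors
$a_im_i$, and its spanning fan is that of $\PP(a_1^2,a_2^2,a_3^2)$. The triangle
$\Delta_\sigma$ is a translate of $P_\sigma/(a_1a_2a_3)$.
\end{lem}

\begin{proof}
Let $v_i$ be the vertex opposite the $i$th edge. Since $\sum a_iw_i=0$, we have
$w_i(v_i)=3a_{i+1}a_{i+2}-a_i$. Hence $w_3(v_3-v_2)=3a_1a_2=w_3(a_1m_1)$, so
$v_3-v_2=a_1m_1$, and cyclically. All vertices are therefore integral if one is.
This holds by induction, because $P_{\sigma_0}=P$ and $v_1$ is a vertex of both
$P_\sigma$ and $P_{\sigma'}$.

Next, $v_{i+1}\wedge v_{i+2}=a_i^2$. Thus $\sum a_i^2v_i=0$ and, by coprimality,
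the $v_i$ are primitive and generate $N$. Finally, by \eqref{eq:seed} there is a
point at which $\ell_i=a_i/(a_1a_2a_3)$ for all $i$. Translating it to the origin
gives the last claim.
\end{proof}

The corresponding algebraic mutations are the automorphisms
\[
\mu_i(z^p)=z^p(1+z^{m_i})^{w_i(p)},\qquad \theta_i(z^p)=z^p(1+z^{-m_i})^{w_i(p)}
\]
of the field $\C(N)$. They satisfy $\mu_i=S_i\theta_i$. Let $\cL_\sigma$ be the
space of Laurent polynomials $f$ supported in $P_\sigma$ for which all three
$\mu_if$ are Laurent polynomials. The part of such an $f$ on the $i$th edge is
divisible by $(1+z^{m_i})^{a_i}$. As that edge has lattice length $a_i$, the three
vertex coefficients of $f$ are equal.

\begin{lem}\label{lem:laurent}
The map $\mu_1$ is an isomorphism $\cL_\sigma\to\cL_{\sigma'}$. It preserves the
constant term and the vertex coefficient.
\end{lem}

\begin{proof}
For primitive $m$ choose $q\in N$ with $m\wedge q=1$, and use the coordinates
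$u=z^q$ and $\epsilon=1+z^m$. Say that $f\in\C(N)$ has \emph{property $(m,a)$} if
$u^af$ is regular at $u=\epsilon=0$ and vanishes there to order at least $a$. This
does not depend on $q$. For a Laurent polynomial $f=\sum f_h(z^m)u^h$ it says that
$f_h=0$ for $h<-a$, and that $\epsilon^{-h}$ divides $f_h$ for $h<0$. So
$\cL_\sigma$ consists of the Laurent polynomials with the three properties
$(m_i,a_i)$.

Let $f\in\cL_\sigma$. Since $w_1\leq a_1'$ on $P_\sigma$, the formula for $\mu_1$
shows that $\mu_1f$ has property $(-m_1,a_1')$. In the coordinates attached to
$m_3$, the monomial $z^{m_1}$ vanishes along $u=0$, because $w_3(m_1)>0$. So
$\mu_1$ is an automorphism of the local ring at $u=\epsilon=0$ which multiplies $u$
by a unit, and it preserves property $(m_3,a_3)$. Likewise $\theta_1$ preserves
$(m_2,a_2)$, because $w_2(-m_1)>0$, and $S_1$ turns this property into
$(m_2',a_2)$.

Thus $\mu_1$ embeds $\cL_\sigma$ in $\cL_{\sigma'}$. A second mutation at the same
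index gives the vectors $S_1m_i$ and the original $a_i$, so the two spaces have the
same dimension. Finally, $\mu_1$ does not change the coefficients of $1$ and
$z^{v_1}$.
\end{proof}

The space $\cL_{\sigma_0}$ is spanned by $1$ and $W_0$. So each $\cL_\sigma$ has a
unique element $W_\sigma$ with constant term $0$ and vertex coefficient $1$, and
\begin{equation}\label{eq:W}
\mu_1W_\sigma=W_{\sigma'}.
\end{equation}
A Laurent polynomial is \emph{maximally mutable} \cite[Definition~4]{ACC} if it has
constant term $0$ and stays a Laurent polynomial along every sequence of mutations
of its Newton polygon. Up to shears, the mutations of $P_\sigma$ are those given by
the three $\mu_i$. Hence the maximally mutable polynomials with Newton polygon
$P_\sigma$ are exactly the non-zero multiples of $W_\sigma$; that is, $W_\sigma$ is
\emph{rigid}.

\section{Background on scattering}\label{sec:scattering}

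Let $X$ be an oriented integral affine surface with finitely many singular points.
A \emph{ray} is a segment in $X$, possibly unbounded, together with a function
$1+cz^{-n}$. Here $c\neq0$ is the \emph{coefficient}, and the \emph{direction} $n$
is a non-zero integral vector along the segment, which orients it. A \emph{unit
ray} has $n$ primitive and $c=1$. Crossing a ray from left to right acts by
\[
z^p\longmapsto z^p(1+cz^{-n})^{\bar n\wedge p},
\]
where $\bar n$ is the primitive vector in $\R_{>0}n$.

A \emph{diagram} is a set of rays such that those of any given direction are
locally finite and do not overlap. Overlaps can always be removed without changing
the crossing automorphisms, since a power series in $z^{-\bar n}$ with constant
term $1$ factors uniquely as $\prod_k(1+c_kz^{-k\bar n})$. We take $\sS$ in this
reduced form, so rays which cancel are not counted. Rays are as long as possible
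unless we subdivide them explicitly. The union of the rays of $\fD$ is its
\emph{support} $|\fD|$.

At a non-singular point $x$, rays are incoming or outgoing; a ray through $x$
counts as one of each. Consider the following condition on a set of rays at $x$.
\begin{itemize}
\item[(F)] Some linear form is positive on all their directions, and is below any
given bound on only finitely many of them.
\end{itemize}
A diagram is \emph{consistent} if at each non-singular point the rays satisfy (F)
and, in the completion defined by the linear form, the composite of the crossings
around the point is the identity.

Incoming rays which satisfy (F) have a unique consistent completion by outgoing
rays \cite{KS}, \cite[Theorem~1.4]{GPS}. It is computed in a Lie algebra graded by
directions. So the outgoing coefficient in direction $n$ is a polynomial in the
incoming coefficients, each of whose monomials corresponds to a way of writing $n$
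as a sum of incoming directions, with repetitions allowed. The finitely many
incoming rays which occur in such sums are the \emph{parents} of $n$ at $x$. We use
the following consequence throughout.
\begin{itemize}
\item[(R)] Discarding incoming rays which are not parents of $n$ does not change
the outgoing coefficient of $n$. This coefficient is zero if there are no parents.
It equals the incoming coefficient of $n$ if all parents are parallel to $n$.
\end{itemize}

A \emph{source} is a ray which starts at infinity or at a singular point. The
parents of any other ray are those of its direction at its starting point. A
diagram is \emph{well founded} if it has no infinite chain of rays, each a parent
of the one before. Statements about such a diagram can be proved by induction from
the sources.

The next result is the conjecture assumed in~\cite{Prince}. See
\cite[\S4.7]{GP}, or \cite[Theorem~1(a)]{GL} with $\mu=\nu=s$ together with the
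change of lattice in \cite[\S1.2]{GL}.

\begin{thm}\label{thm:rank2}
Suppose that the incoming rays at $x$ are two unit rays with directions $m_1,m_2$,
and that $s=m_1\wedge m_2\geq3$. If $\alpha,\beta$ are positive rational numbers
with $\alpha^2+\beta^2<s\alpha\beta$, then some outgoing ray has direction in
$\R_{>0}(\alpha m_1+\beta m_2)$.
\end{thm}

We need one local calculation. Fix a primitive vector $m$, the oriented line
$L=x+\R m$, and the shear $S(p)=p+(m\wedge p)m$. To \emph{flip} a set of rays which
start or end at $x$, reverse those in $L$ and apply $S$, centred at $x$, to those
on the right of $L$.

\begin{lem}\label{lem:flip}
In a consistent set of rays at $x$, suppose that the incoming rays are a unit ray
along $L$ and some rays lying strictly on one side of $L$.
\begin{enumerate}
\item The unit ray continues through $x$, and all other outgoing rays lie strictly
on the other side of $L$.
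\item Suppose that the unit ray has direction $m$, and that the incoming rays of
the flipped set satisfy \textup{(F)}. Then the flipped set is consistent.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (R), as $m\wedge n$ has the same sign for all transverse
incoming directions $n$. Each outgoing coefficient depends on finitely many
incoming rays, so in (2) we may assume that there are only finitely many.

Crossing $L$ from left to right acts by
$\theta_\pm(z^p)=z^p(1+z^{\mp m})^{m\wedge p}$ when the unit ray has direction
$\pm m$, and
\begin{equation}\label{eq:flip}
\theta_-=S\theta_+.
\end{equation}
Let $A$ and $B$ be the composites of the crossings along paths in direction $m$ on
the left and on the right of $L$. Consistency says that $B\theta_+=\theta_+A$. The
flip replaces $B$ by $SBS^{-1}$ and $\theta_+$ by $S\theta_+$, which preserves this
equation.

The two equations live in different completions, so we must check that they can be
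compared. Suppose the incoming rays are on the left, and put $h(n)=|m\wedge n|$.
For the Poisson bracket $\{z^p,z^q\}=(p\wedge q)z^{p+q}$ we can write
$A=\exp\{H,\cdot\}$, where $H$ is a series in monomials $z^{-n}$ with
$m\wedge n<0$, having finitely many terms for each value of $h$. Then
$\theta_\pm A\theta_\pm^{-1}=\exp\{\theta_\pm H,\cdot\}$, and
\[
\theta_\pm(z^{-n})=z^{-n}(1+z^{\mp m})^{h(n)}
\]
is a polynomial. So for either sign, the conjugate and its factorisation into
outgoing rays can be computed in the completion with respect to $h$, on which $S$
acts. If the incoming rays are on the right, the same argument applies to
conjugation by $\theta_\pm^{-1}$.
\end{proof}

\section{Mutating diagrams}\label{sec:diagrams}

Fix a seed $\sigma$. The \emph{class} of a ray in $\R^2$ with direction $n$ through
a point $x$ is the affine function $y\mapsto n\wedge(y-x)$. It vanishes on the ray.
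When directions at a point add, so do classes. The $\ell_i$ form a basis of the
affine functions, and a class is \emph{positive} if it equals $\sum k_i\ell_i$ with
$k_i\in\Z_{\geq0}$. Its \emph{degree} is then $\sum k_i$. Rays of positive class at
a point satisfy (F), as one sees by evaluating their classes at an interior point
of $\Delta_\sigma$.

\begin{definition}
A consistent diagram in $\R^2$ is \emph{adapted} to $\sigma$ if all its rays have
positive class and its sources are three unit rays, one along each $L_i$.
\end{definition}

Consider the open cones
\[
C_i=\bigl\{\ell_i>0>\ell_{i+1},\quad
\ell_i^2+\ell_{i+1}^2+3a_{i+2}\,\ell_i\ell_{i+1}<0\bigr\}.
\]
They are pairwise disjoint, and the apex of $C_i$ is the vertex $L_i\cap L_{i+1}$.

\begin{lem}\label{lem:adapted}
Let $\fD$ be adapted to $\sigma$.
\begin{enumerate}
\item Each whole line $L_i$ is a unit ray of $\fD$ and contains no other ray. The
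remaining rays can meet $\Delta_\sigma$ only at its vertices.
\item Every rational point of $C_i$ lies on a ray.
\item $\fD$ is well founded, even if each ray is subdivided finitely many times.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be a positive class. By (R), its coefficient along the line $\ell=0$ can
change only where $\ell$ is a sum of positive classes which vanish at that point
and are not all proportional. There are finitely many such points. Before the first
of them, the coefficient is prescribed by the sources.

If $\ell$ is a multiple of $\ell_i$ there is no such point. Any other positive
class is strictly positive on $\Delta_\sigma$ away from the vertices. This
proves~(1).

If $\ell$ involves only $\ell_i$ and $\ell_{i+1}$, then so do its parents, and the
only such point is $v=L_i\cap L_{i+1}$. So the rays of these classes are obtained by
scattering $L_i$ with $L_{i+1}$ at $v$, and they continue to infinity. Put
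$s=3a_{i+2}$. At $v+\alpha m_i+\beta m_{i+1}$ we have
$(\ell_i,\ell_{i+1})=(s\beta,-s\alpha)$, so (2) follows from
Theorem~\ref{thm:rank2}.

Along a chain of parents the degree does not increase. While it is constant the
class is constant, and the chain moves backwards through the finitely many rays of
that class. This proves~(3).
\end{proof}

We now allow the affine structure to bend along parts of the $L_i$. A \emph{cut}
$K_i\subset L_i$ is the empty set, the whole line, or the closed half-line which
precedes an interior point of the edge $L_i\cap\Delta_\sigma$. Given disjoint cuts
$K=(K_1,K_2,K_3)$, let $X(\sigma,K)$ be the plane with its usual affine structure
away from the cuts, and with the chart $T_i$ along $K_i$. Endpoints of cuts are
singular points.

\begin{prop}\label{prop:main}
Let $\fE$ be a consistent diagram on $X(\sigma,K)$, with its rays subdivided where
they cross the cuts. Suppose that $\fE$ is well founded, and that its sources are a
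unit ray of direction $m_i$ along each non-empty $L_i\setminus K_i$ and a unit ray
of direction $-m_i$ along each non-empty $K_i$.

Regard the rays of $\fE$ as rays in $\R^2$, and reverse those which lie in the
cuts. The resulting diagram $\fD$ is adapted to $\sigma$. When monomials are written
in the coordinates of $\R^2$, the crossing automorphisms of $\fD$ and $\fE$ agree.
\end{prop}

\begin{proof}
Call a ray in $K_i$ \emph{good} if it is a unit ray of direction $-m_i$. Call any
other ray good if it has positive class in $\R^2$. We show by induction that all
rays of $\fE$ are good. The sources are. Let $\fd$ start at a non-singular point $x$
and have good parents. By (R) we may ignore the other incoming rays. If $x$ is on no
cut, the class of $\fd$ is a sum of positive classes, and we are done.

Let $x\in K_i$. The class of a transverse parent vanishes at $x$, is non-constant on
$L_i$, and is non-negative on the edge $L_i\cap\Delta_\sigma$. It therefore
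increases along $L_i$ from $x$ towards that edge. This fixes the sign of
$m_i\wedge n$ for its direction $n$, so all transverse parents lie on one side of
$L_i$. There are two cases.
\begin{itemize}
\item \emph{A ray in $K_i$ is a parent.} In $\R^2$, scatter the transverse parents
with a unit ray of direction $m_i$. All resulting classes are positive. By
Lemma~\ref{lem:flip} and uniqueness, the flip of this set of rays is the scattering
of the parents of $\fd$ in the chart $T_i$. So $\fd$ either continues the unit ray
in $K_i$, or is transverse and has positive class.
\item \emph{All parents are transverse.} In the chart $T_i$, the direction of $\fd$
is a sum of directions of parents. Let $n$ be the same sum formed in $\R^2$. Then
$\fd$ has direction $n+|m_i\wedge n|\,m_i$ in $\R^2$, so it is transverse and its
class is positive.
\end{itemize}
This completes the induction.

It follows that at each point of a cut, all transverse incoming rays lie on one
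side. By Lemma~\ref{lem:flip}(1), the source along $K_i$ runs through the whole of
$K_i$. The comparison in the first case, applied now to all the incoming rays,
shows that $\fD$ is consistent along the cuts. An endpoint of $K_i$ is interior to
an edge of $\Delta_\sigma$, so only the two sources meet it, and in $\fD$ they join
into one ray. Elsewhere nothing has changed. Thus $\fD$ is consistent and its
sources are the three lines. The last claim is clear away from the cuts, and on a
cut it is \eqref{eq:flip}.
\end{proof}

\begin{cor}\label{cor:mutation}
Let $\fD$ be adapted to $\sigma$. Applying $T_1$ and reversing the ray $L_1$ gives a
diagram adapted to the mutation $\sigma'$.
\end{cor}

\begin{proof}
For the seed $\sigma'$, take the whole line $L_1'$ as the only cut. The chart along
it is $T_1'(x)=x+\max(\ell_1(x),0)m_1$, and $T_1'T_1(x)=x+\ell_1(x)m_1$ is affine.
So $T_1$ is an affine isomorphism $\R^2\to X(\sigma',K)$. The lines $L_2$ and $L_3$
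come in from infinity through $\ell_1<0$ and $\ell_1>0$ respectively. Hence $T_1$
takes the sources of $\fD$ to sources along $L_1',L_2',L_3'$ with directions
$-m_1',m_2',m_3'$. Now apply Lemma~\ref{lem:adapted}(3) and
Proposition~\ref{prop:main}.
\end{proof}

\section{The affine manifold $\B$}\label{sec:manifold}

We recall $\B$ from \cite[Example~2.4]{CPS}; see also~\cite{Bou2}. Its polyhedral
decomposition $\sP$ consists of the triangle $P$ and three half-strips of width one.
In this section $\ell_j$, $L_j$ and $T_j$ refer to $\sigma_0$, with indices read
modulo $3$. For $j\in\Z$ put
\[
\lambda_j(\xi,\eta)=\eta+3j\xi-\tfrac32j(j+1),\qquad \varphi=\max_j\lambda_j .
\]
The universal cover of $\B\setminus\Int P$ is $U=\{\varphi\geq0\}\subset\R^2$, and
its deck group shifts the indices of the $\lambda_j$ by multiples of $3$. On the
half-strip $j\leq\xi\leq j+1$ we have $\varphi=\lambda_j$, and the base of this
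half-strip is glued to the $j$th edge of $P$. At the vertex $L_j\cap L_{j+1}$, the
affine functions $\ell_j,\ell_{j+1}$ on $P$ continue as $-\lambda_j,-\lambda_{j+1}$.
This chart extends along the two edges as far as their midpoints, which are the
singular points. The polarisation is $\varphi$, extended by zero over $P$. It is
proper and convex.

\begin{lem}\label{lem:plane}
There is an affine isomorphism $\psi\colon\B\to X(\sigma_0,K)$ which is the identity
on $P$, where $K_j$ is the half-line ending at the midpoint of the $j$th edge.
\end{lem}

\begin{proof}
We have $\lambda_{j-1}+\lambda_{j+1}=2\lambda_j-3$. So at each point the sequence
$(\lambda_j)$ is strictly concave and tends to $-\infty$. The cones
$U_j=\{\lambda_j\geq0\geq\lambda_{j+1}\}$ therefore tile $U$, and only consecutive
ones meet, along the half-lines $\lambda_j=0\leq\lambda_{j-1}$. Similarly the three
cones $\{\ell_j\leq0\leq\ell_{j+1}\}$ tile $\R^2\setminus\Int P$.

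Define $\psi$ on $U_j$ by $(\ell_j,\ell_{j+1})\circ\psi=(-\lambda_j,-\lambda_{j+1})$.
This extends the chart at a vertex, so it is integral affine on $U_j$ and across the
half of the $j$th edge outside $K_j$. Since $\sum\ell_i=3$, on $U_j$ we have
$\ell_{j-1}\circ\psi=3\lambda_j-\lambda_{j-1}$. Hence the definitions agree on
$U_{j-1}\cap U_j$, and $\psi$ is a homeomorphism. The same formula gives
$(\ell_{j-1},\ell_j)\circ T_j\psi=(-\lambda_{j-1},-\lambda_j)$ on $U_{j-1}\cup U_j$,
while $T_j\psi$ is the identity on $P$. So $T_j\psi$ is an affine chart of $\B$ along
$K_j$.
\end{proof}

The structure $\sS$ is built from six unit rays, which leave the singular points in
both directions along the edges of $P$. Outgoing rays are added order by order until
the diagram is consistent \cite[Chapter~6]{Gross}. As $\varphi$ is single-valued,
the monomial on a ray is determined by its direction $n$, and its order on a maximal
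cell of $\sP$ is the slope $d\varphi(n)$ on that cell. The \emph{order} of a ray at a
point is the largest of its slopes on the cells containing that point. For each $k$,
only finitely many rays have order at most $k$ somewhere.

All slopes at a point of a ray are non-negative, and they are positive if the point
is outside $P$. Indeed this holds for the initial rays, and it is preserved by adding
directions and, since $\varphi$ is convex, by prolonging rays. In particular, apart
from the six half-edges of $P$, rays meet $P$ only at its vertices and $\varphi$
increases strictly along them.

\begin{prop}\label{prop:S}
The diagram $\psi(\sS)$ satisfies the hypotheses of Proposition~\ref{prop:main}.
Every edge of $\sP$ lies in $|\sS|$.
\end{prop}

\begin{proof}
No ray comes from infinity, because $\varphi$ is proper. So the sources are the six
initial rays. Along a chain of parents, the order at the starting point does not
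increase, and the value of $\varphi$ there decreases strictly until a source is
reached. The chain thus involves finitely many rays of $\sS$ and stays in a compact
set, where these rays cross the cuts finitely often. So the chain is finite.

The bounded edges of $\sP$ are covered by the initial rays. In the coordinates
$(\xi,\eta)$, the directions of the two rays arriving at a vertex of $P$ add up to
$(0,3)$. Their commutator gives an outgoing ray of this direction, which has order
$3$ and runs along the unbounded edge. A ray which meets that edge transversely
outside $P$ has two positive slopes there, differing by at least $3$. Its order
exceeds $3$, so it is not a parent of $(0,3)$. By (R) the vertical ray continues to
infinity.
\end{proof}

\section{Proof of Theorems \ref{thm:chambers} and \ref{thm:potential}}\label{sec:proof}

From now on a seed $\sigma$ comes with a sequence of mutations leading to it from
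$\sigma_0$. Composing $\psi$ with the corresponding maps $T_i$ gives a homeomorphism
$\psi_\sigma\colon\B\to\R^2$. By Propositions~\ref{prop:S} and~\ref{prop:main} and
Corollary~\ref{cor:mutation}, it takes $|\sS|$ to the support of a diagram adapted to
$\sigma$. It is integral affine away from $|\sS|$, since each of its factors bends
only along rays. We call the sets
\[
\fu_\sigma=\psi_\sigma^{-1}(\Delta_\sigma)
\]
\emph{triangles}. Let $V_k$ be the union of those reached by at most $k$ mutations,
and let $V=\bigcup_kV_k$.

\begin{proof}[Proof of Theorem~\ref{thm:chambers}\textup{(1)} and \textup{(2)}]
By Lemma~\ref{lem:adapted}(1), the interior of $\fu_\sigma$ is a connected component
of $\B\setminus|\sS|$. So distinct triangles have disjoint interiors, each lies in one
cell of $\sP$, and $\psi_\sigma$ is an integral affine chart on $\fu_\sigma$. By
Lemma~\ref{lem:fano} and~\cite{HP}, $\fu_\sigma$ has the form required in (2), with
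$P_\fu=P_\sigma$.

By \eqref{eq:tropical}, mutation at $i$ gives a triangle which shares the whole $i$th
edge with $\fu_\sigma$ and lies on its other side. No third triangle can meet the
interior of that edge, so triangles meet along common faces.

The decomposition $\sP_k$ must be a rational refinement of $\sP$ whose edges cover
the parts of rays of order at most $k$, with vertices at their ends and crossings.
Form the finite graph consisting of these parts of rays, the edges of $\sP$, and the
edges of the triangles in $V_k$; singular points are not counted as vertices. By
Lemma~\ref{lem:adapted}(1), this graph subdivides neither a triangle in $V_k$ nor any
of its edges. Its unbounded edges are vertical, because the order of any other
unbounded ray tends to infinity. Add the curve $\varphi=R$ for a large integer $R$,
and triangulate the bounded regions without adding vertices. The result is a valid
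$\sP_k$ in which every triangle of $V_k$ is a cell. Since $V_k\subset V_j$ for
$j\geq k$, this proves (1).
\end{proof}

\begin{prop}\label{prop:descent}
Every rational point of $\B$ lies in a triangle or on a ray.
\end{prop}

\begin{proof}
Let $x$ be rational and put $g_i=\ell_i(\psi_\sigma(x))$. By \eqref{eq:tropical} these
numbers have a common denominator independent of $\sigma$. So we may choose $\sigma$ to
minimise $|g_1|+|g_2|+|g_3|$. If some $g_i$ vanishes, then $x$ is on a ray by
Lemma~\ref{lem:adapted}(1). If all are positive, then $x\in\fu_\sigma$.

Otherwise both signs occur, since $\sum a_ig_i=3$, and so $g_i>0>g_{i+1}$ for some $i$.
Put $\alpha=-g_{i+1}$, $\beta=g_i$ and $s=3a_{i+2}$. By \eqref{eq:tropical}, mutation at
$i$ changes only one of the three absolute values, replacing $\alpha$ by
$|s\beta-\alpha|$. Mutation at $i+1$ likewise replaces $\beta$ by $|s\alpha-\beta|$.
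Minimality gives
\[
s\beta\geq2\alpha,\qquad s\alpha\geq2\beta .
\]
These are not both equalities, as $s\geq3$. Multiplying them by $\alpha$ and $\beta$ and
adding gives $\alpha^2+\beta^2<s\alpha\beta$. So $\psi_\sigma(x)\in C_i$, and $x$ is on a
ray by Lemma~\ref{lem:adapted}(2).
\end{proof}

Thus rays are dense in the open set $\Omega=\B\setminus\cl V$. A point of
$\cl V\setminus V$ is a limit of points on edges of triangles, so the closure of $|\sS|$
contains $\B\setminus V$. The more precise statement in Theorem~\ref{thm:chambers}(3)
follows from Proposition~\ref{prop:descent} and the next lemma.

\begin{lem}\label{lem:boundary}
The set $\Omega$ is dense in $\B\setminus V$.
\end{lem}

\begin{proof}
Rays are dense in the open sets $\psi_\sigma^{-1}(C_i)$, so these miss every triangle and
lie in $\Omega$. In particular all vertices of triangles lie in $\cl\Omega$. Given an edge
$e$ of $\fu_\sigma$, extend $\psi_\sigma(e)$ at each end by a half-line inside the cone
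$C_i$ based there. Pulling back gives a properly embedded curve
$\Gamma_e\subset e\cup\Omega$, which separates $\B\cong\R^2$.

Let $x\notin P\cup\cl\Omega$; we show that $x\in V$. Choose a small convex polygon $Q$,
disjoint from $P\cup\cl\Omega$, with $x$ in its interior. As $V$ is dense near $Q$, we may
take the corners of $Q$ to be interior points of triangles. Any two triangles are linked by
a finite chain of adjacent ones. So the corners are joined by a path $\gamma$ in $V$ which
meets only finitely many edges.

An edge $e$ which meets $Q$ has no endpoint in $Q$, so it crosses $Q$ from side to side.
Then $\Gamma_e$ separates two corners of $Q$ and must meet $\gamma$, which it can only do
in $e$. Hence $Q$ meets finitely many edges, and so finitely many triangles. Their union is
closed and contains a dense subset of $\Int Q$, so it contains~$x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:chambers}.

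\begin{proof}[Proof of Theorem~\ref{thm:potential}]
We use the same three facts from \cite[Lemmas~4.7 and~4.9, Corollary~6.8]{CPS} as Prince
does. The count $W^k_\fu$ does not depend on the choice of a general endpoint in $\fu$. The
counts are compatible with change of strata, and those of adjacent chambers are related by
the crossing automorphism. On $P$ the count is $tW_0$, where $t$ is the deformation
parameter.

Consider the crossing from $\fu_\sigma$ to $\fu_{\sigma'}$ through the first edge. In the
coordinates $\psi_\sigma$ on both sides it is $\theta_1$, by Lemma~\ref{lem:adapted}(1) and
the last part of Proposition~\ref{prop:main}. Passing to the coordinates
$\psi_{\sigma'}=T_1\psi_\sigma$ on $\fu_{\sigma'}$ turns it into $S_1\theta_1=\mu_1$. By
\eqref{eq:W} and induction on the number of mutations, $W^k_{\fu_\sigma}$ is the truncation
of $tW_\sigma$. We saw in \S\ref{sec:seeds} that $W_\sigma$ is the unique maximally mutable
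Laurent polynomial with Newton polygon $P_\sigma$ and vertex coefficients $1$.
\end{proof}

\begin{remark}
The number of broken lines ending at a general point of $\fu_\sigma$ is also finite.
Scattering preserves the property that the total function along each segment is a product
of positive integral powers of binomials $1+z^{-n}$ \cite[Proposition~C.13]{GHKK}. So each
broken line adds a positive integer to a coefficient of $W_\sigma$, and there are at most
$W_\sigma(1,1)$ of them.
\end{remark}

\begin{remark}
Since each curve $\Gamma_e$ separates $\B$, the dual graph of the triangles is a trivalent
tree. Every Markov triple occurs, by the classical fact that all are reached from $(1,1,1)$
by the moves $a_i\mapsto 3a_{i+1}a_{i+2}-a_i$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto,
A.~Petracci, T.~Prince and K.~Tveiten, \emph{Mirror symmetry and the classification of
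orbifold del Pezzo surfaces}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1501.05334.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: upper
bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{Bou1} P.~Bousseau, \emph{Scattering diagrams, stability conditions, and coherent
sheaves on $\PP^2$}, arXiv:1909.02985.

\bibitem{Bou2} P.~Bousseau, \emph{A proof of N.~Takahashi's conjecture for $(\PP^2,E)$ and a
refined sheaves/Gromov--Witten correspondence}, arXiv:1909.02992.

\bibitem{BDLP} P.~Bousseau, P.~Descombes, B.~Le~Floch and B.~Pioline, \emph{BPS dendroscopy
on local $\PP^2$}, arXiv:2210.10712.

\bibitem{CPS} M.~Carl, M.~Pumperla and B.~Siebert, \emph{A tropical view on Landau--Ginzburg
models}, arXiv:2205.07753. Numbering follows the preliminary version, as cited
in~\cite{Prince}.

\bibitem{CG} J.~A.~Cruz Morales and S.~Galkin, \emph{Upper bounds for mutations of
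potentials}, SIGMA 9 (2013).

\bibitem{GL} T.~Gr\"afnitz and P.~Luo, \emph{Scattering diagrams: polynomiality and the dense
region}, arXiv:2312.13990.

\bibitem{Gross} M.~Gross, \emph{Tropical geometry and mirror symmetry}, CBMS Regional
Conference Series in Mathematics 114, Amer. Math. Soc., 2011.

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster
algebras}, Algebr. Geom. 2 (2015).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for
cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{GP} M.~Gross and R.~Pandharipande, \emph{Quivers, curves, and the tropical vertex},
Port. Math. 67 (2010).

\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke
Math. J. 153 (2010).

\bibitem{GR} M.~Gross and F.~Rezaee, \emph{Geometry of the stability scattering diagram for
$\PP^2$ and applications}, arXiv:2510.26770.

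\bibitem{GS} M.~Gross and B.~Siebert, \emph{From real affine geometry to complex geometry},
Ann. of Math. 174 (2011).

\bibitem{HP} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient
singularities}, Compos. Math. 146 (2010).

\bibitem{Kac} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant
theory}, Invent. Math. 56 (1980).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean
analytic spaces}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem{Prince} T.~Prince, \emph{The tropical superpotential for $\PP^2$}, Algebr. Geom. 7
(2020), 30--58; arXiv:1703.07620.

\end{thebibliography}
\end{document}
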